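# A Short Proof that Weight Multiplicities for the Affine Kac-Moody Algebras $A_r^{(1)}$ Are Polynomials in the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Kang, Lee, Misra and Shin showed that dominant weight multiplicities in integrable highest weight $A_r^{(1)}$-modules depend polynomially on $r$, with degree bounded by the depth. We deduce their theorem from the Weyl-Kac formula and the binomial theorem. The proof gives the polynomials explicitly, and it also recovers the theorem of Kwon and Oh that the degree equals the depth.

## Introduction

The weight multiplicities of an integrable highest weight module $L(\lambda)$ over $A_r^{(1)}$ are determined by the Weyl-Kac character formula. Their dependence on $r$ is hard to see in that formula, because the Weyl group, the root system and the number of variables all grow with the rank. Nevertheless, Benkart and Kass [BK] conjectured that the multiplicity of a fixed dominant weight $\mu$ is a polynomial in $r$ whose degree is the *depth* of $\mu$.

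Depths at most 2 were treated in [BKM]. Polynomiality in general, with the depth as an upper bound for the degree, is the main theorem of Benkart, Kang, Lee, Misra and Shin [BKLMS, Theorem 3.4]. Their proof places $L(\lambda)$ inside an indefinite Kac-Moody algebra and runs a double induction, with four cases, on Peterson's recursion. This yields a rational function of $r$, which is then shown to be a polynomial. Other classical types are considered in [BKLS]. Webster [W] used quiver varieties to prove that branching multiplicities stabilize, and deduced polynomiality in sufficiently large rank for much more general families of diagrams. Kwon and Oh [KO] proved that for $A_r^{(1)}$ the degree equals the depth, and expressed the leading coefficient by a Kostka number.

Here we prove the theorem of [BKLMS] by a direct computation, with no recursion, crystals or geometry. Suppose that $\lambda$ has level $l$. The Weyl-Kac numerator of $L(\lambda)$ is, up to sign, a single coefficient of the Weyl-Kac denominator of $A_{r+l}^{(1)}$. Since that denominator is a product, a weight multiplicity of depth $d$ takes the form
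$$[q^d y^\nu]\; F\,E_0^{\,r+1-\kappa}.$$
The brackets denote extraction of a coefficient, and $F$ and $E_0$ are series in $q$ and $l$ further variables $y_j$. None of $F,E_0,\nu,\kappa$ depends on $r$, and $E_0\equiv 1 \pmod q$. The binomial theorem now shows that the multiplicity is a polynomial in $r$ of degree at most $d$.

The character identity that we use (Proposition 2.5) is not new. It is a form of I. Frenkel's level-rank duality [F], which was developed further by Jimbo and Miwa [JM] and Hasegawa [H]. We prove it in full, by the affine version of the classical derivation of the dual Cauchy identity from a Vandermonde determinant in two sets of variables. To our recollection, the affine use of this device also goes back to [JM] and [H]. What we have not found in the literature is its application to the problem of Benkart and Kass.

## §1. Dominant weights and partitions

Let $r\ge1$ and $n=r+1$. We index the simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\Lambda_i$ of $A_r^{(1)}$ by the integers modulo $n$. The null root is $\delta=\alpha_0+\cdots+\alpha_r$. The weight lattice has basis $\Lambda_0,\dots,\Lambda_r,\delta$, and
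$$\alpha_i=2\Lambda_i-\Lambda_{i-1}-\Lambda_{i+1}+\delta_{i,0}\,\delta. \tag{1.1}$$

Fix integers $p,p'\ge0$ and $m,m'$. Fix also nonnegative integers $a_i,b_i$ $(i\in\mathbf Z)$ which vanish outside $-p'\le i\le p$ and satisfy $\sum a_i=\sum b_i=l>0$. Put $\kappa=p+p'$, and call a rank $r\ge 1$ *admissible* if $r\ge\kappa$. In each admissible rank these data define dominant integral weights of level $l$,
$$\lambda=\sum_i a_i\Lambda_i-m\delta,\qquad \mu=\sum_i b_i\Lambda_i-m'\delta. \tag{1.2}$$
They are *related* if $\lambda-\mu$ lies in the root lattice. The *depth* of $\mu$ with respect to $\lambda$ is
$$d=d_\lambda(\mu)=m'-m-\sum_{i>0}i\,(b_i-a_i). \tag{1.3}$$

This covers the setting of [BKLMS]. There the determining data of $\lambda$ are the tuples $(a_0,\dots,a_{s-1})$ and $(a_{-t},\dots,a_{-1})$ and the integer $m$, with $a_{-j}$ written as $a_{r+1-j}$. The tuples for $\mu$ have lengths $s'$ and $t'$. Take $p=\max(s,s')$ and $p'=\max(t,t')$. The standing assumption of that paper, that $s+t$, $s'+t'$, $s+t'$ and $s'+t$ are at most $r$, then says exactly that $r$ is admissible, and (1.3) is its definition (1.19). Its further assumption $r\ge l+s+t+2$ will not be needed.

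For $j\ge1$ set
$$\xi_j=\sum_{i\ge j-p'}a_i,\qquad \eta_j=\sum_{i\ge j-p'}b_i,\qquad \sigma_j=\sum_{i=1}^{j}(\xi_i-\eta_i), \tag{1.4}$$
and let $\sigma_0=0$. Then $\xi$ and $\eta$ are partitions with at most $\kappa$ nonzero parts, each of size at most $l$. They do not depend on $r$.

**Lemma 1.5.** *Suppose that $\lambda$ and $\mu$ are related for infinitely many $r$. Then $|\xi|=|\eta|$, and in every admissible rank*
$$\lambda-\mu=d\,\delta+\sum_{j=1}^r\sigma_j\,\alpha_{j-p'}. \tag{1.6}$$

*Proof.* By (1.1), the homomorphism to $\mathbf Z/n\mathbf Z$ given by $\Lambda_i\mapsto i+p'$ and $\delta\mapsto0$ vanishes on the root lattice. It sends $\lambda-\mu$ to $|\xi|-|\eta|$. This integer thus has infinitely many divisors and is zero. In particular, $\sigma_n=0$.

For $1\le j\le r$, the value of the right side of (1.6) on $h_{j-p'}$ is
$$2\sigma_j-\sigma_{j-1}-\sigma_{j+1}=a_{j-p'}-b_{j-p'},$$
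which is also the value of the left side. Both sides have level 0, so they agree on the remaining simple coroot. Finally, by (1.1) the $\delta$-coordinate of the right side is $d+\sigma_{p'}$. This equals $m'-m$, because $\sigma_{p'}=\sum_{j>p'}(\eta_j-\xi_j)=\sum_{i>0}i(b_i-a_i)$. $\square$

The multiplicity of $\lambda-\sum k_i\alpha_i$ in $L(\lambda)$ depends only on the Cartan matrix and the numbers $\lambda(h_i)$ and $k_i$. We may therefore rotate the Dynkin diagram, and from now on node $j-p'$ is called node $j$. Thus $\lambda(h_j)=\xi_j-\xi_{j+1}$ for $1\le j\le r$.

Take variables $x=(x_1,\dots,x_n)$, and write
$$q=e^{-\delta},\qquad x_{j+1}/x_j=e^{-\alpha_j}\quad(1\le j\le r),\qquad \chi_\xi(x)=x^\xi e^{-\lambda}\operatorname{ch}L(\lambda).$$
Then $\chi_\xi$ is a power series in $q$ whose coefficients are Laurent polynomials in $x$, homogeneous of degree $|\xi|$. Equation (1.6) becomes $e^{\mu-\lambda}=q^dx^{\eta-\xi}$. Under the hypothesis of Lemma 1.5 we therefore have
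$$\dim L(\lambda)_\mu=[q^dx^\eta]\,\chi_\xi(x). \tag{1.7}$$

## §2. The denominator of $A_{r+l}^{(1)}$

Put $N=n+l$ and $\varphi=\prod_{k\ge1}(1-q^k)$, and write $\rho_M=(M-1,\dots,1,0)$. For variables $z=(z_1,\dots,z_M)$ and $v\in\{0,\dots,N-1\}^M$, define
$$
\begin{aligned}
\Delta(z)&=\prod_{i<j}(z_i-z_j)\;\prod_{k\ge1}\prod_{i,j=1}^M(1-q^kz_i/z_j),\\
A_v(z)&=\sum_{\gamma}q^{\,v\cdot\gamma+N\gamma\cdot\gamma/2}\,\det\big(z_i^{\,v_j+N\gamma_j}\big)_{i,j=1}^M,
\end{aligned}
\tag{2.1}
$$
where $\gamma$ runs over the vectors in $\mathbf Z^M$ with sum 0. Both series lie in the integral domain $\mathbf Z[z_1^{\pm1},\dots,z_M^{\pm1}][[q]]$. Permuting the entries of $v$ multiplies $A_v$ by the sign of the permutation.

The Weyl-Kac formula [K, Theorem 10.4] states that
$$e^{-\lambda}\operatorname{ch}L(\lambda)\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}=\sum_{w\in W}\operatorname{sgn}(w)\,e^{w(\lambda+\rho)-(\lambda+\rho)}, \tag{2.2}$$
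where $\rho(h_i)=1$ for all $i$. We write it in our variables, using the standard description of the roots and the Weyl group [K, Chapters 6 and 7].

For the positive real roots, $e^{-\alpha}$ runs over $x_j/x_i$ $(i<j)$ and $q^kx_i/x_j$ $(i\ne j,\ k\ge1)$. The imaginary roots $k\delta$ have multiplicity $n-1$. So the product in (2.2) is $x^{-\rho_n}\Delta(x)/\varphi$.

The group $W$ is the semidirect product of $S_n$ and the group of translations $t_\gamma$, where $\gamma\in\mathbf Z^n$ has sum 0. Translations have sign $+1$. Since $\lambda+\rho$ has level $N$, we have
$$t_\gamma(\lambda+\rho)=\lambda+\rho+N\gamma-(v\cdot\gamma+N\gamma\cdot\gamma/2)\,\delta,\qquad v=\xi+\rho_n.$$
So the sum in (2.2) is $x^{-v}A_v(x)$, and the formula reads
$$\Delta(x)\,\chi_\xi(x)=\varphi\,A_{\xi+\rho_n}(x). \tag{2.3}$$

The same computation applies to the trivial module of $A_{N-1}^{(1)}$. The pair $(n,l)$ is then replaced by $(N,0)$, which leaves $N$ unchanged. This gives the denominator identity
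$$\Delta(z_1,\dots,z_N)=\varphi\,A_{\rho_N}(z_1,\dots,z_N). \tag{2.4}$$

To compare (2.3) with (2.4), take new variables $y=(y_1,\dots,y_l)$. Let $\xi'$ be the partition conjugate to $\xi$, and put
$$\nu=\rho_l-(\xi'_l,\dots,\xi'_1),\qquad \theta(z)=(1+z)\prod_{k\ge1}(1+q^kz)(1+q^k/z).$$

**Proposition 2.5** (cf. [F], [JM], [H]). *In every admissible rank,*
$$\chi_\xi(x)=[y^\nu]\;\Delta(y)\prod_{i=1}^n\prod_{j=1}^l\theta(x_i/y_j).$$

*Proof.* Let $u=\nu+(n,\dots,n)$ and $v=\xi+\rho_n$. The concatenation $(u,v)$ is a permutation of $\rho_N$ of sign $(-1)^{|\xi|}$ (cf. [M, I.(1.7)]). Indeed, it equals $\rho_N$ when $\xi$ is empty. Adding a box to $\xi$ in row $i$ and column $j$ interchanges the entries $u_{l+1-j}=n+j-i$ and $v_i=n+j-i-1$. Hence (2.4) gives
$$\Delta(y,x)=(-1)^{|\xi|}\varphi\,A_{(u,v)}(y,x).$$

Expand the determinants in $A_{(u,v)}(y,x)$. The entries of $(u,v)$ are distinct modulo $N$. So a term has $y$-exponent $u$ exactly when, for each $j\le l$, the power of $y_j$ is taken from column $j$ and $\gamma_j=0$. These terms add up to $y^uA_v(x)$. By (2.3) and the homogeneity of $\chi_\xi$,
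$$[y^u]\,\Delta(y,x)=(-1)^{|\xi|}\varphi\,A_v(x)=\Delta(x)\,\chi_\xi(-x).$$
On the other hand, sorting the factors in (2.1) gives
$$\Delta(y,x)=\Delta(x)\,\Delta(y)\,(y_1\cdots y_l)^n\prod_{i,j}\theta(-x_i/y_j).$$
Substitute this in the previous equation, cancel $\Delta(x)$, and replace $x$ by $-x$. $\square$

## §3. The multiplicities as polynomials in the rank

By the comparison made after (1.3), the following statement contains [BKLMS, Theorem 3.4].

**Theorem 3.1.** *Let $\lambda$ and $\mu$ be as in (1.2), and suppose that they are related for infinitely many $r$.*

(a) *There is a polynomial of degree at most $d=d_\lambda(\mu)$ whose value at every admissible $r$ is $\dim L(\lambda)_\mu$. It is zero if $d<0$.*

(b) *If $\mu$ is a weight of $L(\lambda)$ in an admissible rank $r_0$, then it is one in every rank $r\ge r_0$.*

*Proof.* (a) Define series $E_k$ and $F$ in $y$ and $q$ by
$$\prod_{j=1}^l\theta(z/y_j)=\sum_{k\in\mathbf Z}E_k\,z^k,\qquad F=\Delta(y)\,E_{\eta_1}\cdots E_{\eta_\kappa}. \tag{3.2}$$
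They are independent of $r$ and contain no negative powers of $q$. Since $\eta_i=0$ for $i>\kappa$, equation (1.7) and Proposition 2.5 give
$$\dim L(\lambda)_\mu=[q^dy^\nu]\,\Delta(y)\,E_{\eta_1}\cdots E_{\eta_n}=[q^dy^\nu]\,F\,E_0^{\,r+1-\kappa}.$$
At $q=0$ the first product in (3.2) is $\prod_j(1+z/y_j)$, so $q$ divides $E_0-1$. By the binomial theorem,
$$\dim L(\lambda)_\mu=\sum_{k=0}^{d}c_k\binom{r+1-\kappa}{k},\qquad c_k=[q^dy^\nu]\,F\,(E_0-1)^k. \tag{3.3}$$
The integers $c_k$ do not depend on $r$, which proves (a).

(b) Use the loop realization of $A_r^{(1)}$, and normalize $\lambda$ to vanish on the degree derivation. The upper left corner inclusion $\mathfrak{sl}_n\subset\mathfrak{sl}_{n+1}$ induces an inclusion $A_r^{(1)}\subset A_{r+1}^{(1)}$. It respects the triangular decompositions, the canonical central element, the derivation and $h_1,\dots,h_r$. Each root vector keeps its weight, written as a monomial in $q$ and the $x_i$.

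The highest weight vector $v^+$ of $L(\lambda)$ in rank $r+1$ therefore generates a highest weight $A_r^{(1)}$-module of level $l$, with $h_jv^+=(\xi_j-\xi_{j+1})v^+$ for $1\le j\le r$. Its irreducible quotient is the module $L(\lambda)$ in rank $r$. If $\mu$ is a weight in rank $r$, then some product of root vectors of total weight $q^dx^{\eta-\xi}$ is nonzero on the image of $v^+$, and hence on $v^+$. So $\mu$ is a weight in rank $r+1$. $\square$

The theorem of [BKLMS] is now proved. As a supplement, we read off the exact degree from (3.3). That result, and the expression of the leading coefficient by a Kostka number $K_{\zeta,\beta}$, are due to Kwon and Oh. We have seen only the abstract of [KO], and have not compared their argument or their Kostka number with ours.

**Corollary 3.4** (cf. [KO]). *If $\mu$ is a weight of $L(\lambda)$ in some admissible rank, then the polynomial in Theorem 3.1 has degree exactly $d$. Its leading coefficient is*
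$$\frac1{d!}\,K_{(l^d,\,\xi),\;(\eta,\,(l-1)^d,\,1^d)},$$
*where exponents denote repeated parts.*

*Proof.* Let $e_k$ and $s_\zeta$ be the elementary symmetric and Schur polynomials in $y_1^{-1},\dots,y_l^{-1}$. We use Pieri's rule, the expansion $e_\beta=\sum_\zeta K_{\zeta,\beta}\,s_{\zeta'}$, and the fact that $K_{\zeta,\beta}>0$ when the partition $\zeta$ dominates the partition $\beta$ (see [M, Chapter I]).

By (3.2), $E_k\equiv e_k\pmod q$ and $E_0\equiv1+qS\pmod{q^2}$, where
$$S=\Big(\sum_j y_j\Big)\Big(\sum_j y_j^{-1}\Big)=e_1e_{l-1}/e_l.$$
Thus $c_d=[y^\nu]\,e_\eta S^d\prod_{i<j}(y_i-y_j)$. By Weyl's character formula, this is the multiplicity of $s_{\xi'}$ in the $GL_l$-character $e_\eta S^d$. Multiplication by $e_l^d$ identifies it with the stated Kostka number.

Since $\mu$ is a weight, (1.6) gives $d+\sigma_j\ge0$ for all $j\ge0$. We show by induction on $d$ that these inequalities force $s_{\xi'}$ to occur in $e_\eta S^d$.

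Suppose that all $\sigma_j\ge0$, as is the case when $d=0$. Then $\xi$ dominates $\eta$, so $s_{\xi'}$ occurs in $e_\eta$. This suffices, because $S^d$ contains the trivial character.

Otherwise, let $a$ be the first index with $\xi_a<l$ and $b$ the last with $\xi_b>0$. We have $\sigma_j\ge0$ for $j<a$ and for $j\ge b$, so $a<b$. Moving a box of $\xi$ from row $b$ to row $a$ gives a partition $\zeta$ with parts at most $l$, and raises $\sigma_j$ by 1 for $a\le j<b$. By induction $s_{\zeta'}$ occurs in $e_\eta S^{d-1}$, and by Pieri's rule $s_{\xi'}$ occurs in $S\,s_{\zeta'}$. $\square$

**Example 3.5.** In the original numbering of the nodes, let $\lambda=\Lambda_0+\Lambda_r$ and $\mu=\lambda-d\delta$. Take $p=0$ and $p'=1$, so that $l=2$, $\xi=\eta=(1)$ and $\nu=(1,-1)$. Put $w=y_1/y_2$. By Jacobi's triple product identity, the generating function $[y^\nu]\,FE_0^{\,r}$ of the multiplicities is
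$$\varphi^{-2r-1}\,[w^1]\;\Big(\sum_{k\in\mathbf Z}(-w)^{-k}q^{k(k-1)/2}\Big)\Big(\sum_{k\in\mathbf Z}w^kq^{k(k-1)}\Big)\Big(\sum_{k\in\mathbf Z}w^kq^{k^2}\Big)^{r}.$$
For every $r\ge1$ its expansion begins
$$1+2r\,q+\tfrac12(5r^2+3r)\,q^2+\tfrac13(7r^3+9r^2+8r)\,q^3+\cdots.$$
The Kostka number in Corollary 3.4 is the Catalan number $C_{d+1}$, which gives the following leading coefficients.

| $d$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $C_{d+1}/d!$ | $1$ | $2$ | $5/2$ | $7/3$ | $7/4$ | $11/10$ |

Both computations agree with the first table in [BKLMS, Example 3.17].
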